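# Positive Schur forms for ample bundles on surfaces, and prescribed Chern forms in large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every ample vector bundle of rank at least two on a projective surface, ordinary or parabolic, has a metric whose forms $c_1$, $c_2$ and $c_1^2-c_2$ are pointwise positive. This removes the stability and covering hypotheses from theorems of Pingali and of Biswas–Pingali. In any dimension $n$, we show that on a projective manifold all Chern forms of a holomorphic bundle can be prescribed simultaneously in their classes, once the rank exceeds a bound depending only on $n$.

## 1. Introduction

### Known results

The Schur classes of an ample bundle are numerically positive, by Fulton and Lazarsfeld [FL]. Does some Hermitian metric make the Schur *forms* positive? On a surface this asks for
$$c_1(h)>0,\qquad c_2(h)>0,\qquad c_1(h)^2-c_2(h)>0. \tag{1}$$

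A Griffiths positive metric satisfies (1). However, Du and Xie [DX] have found an ample bundle on an abelian surface with no Griffiths semipositive metric, so this route is closed. The best results I know of are the following.

* Pingali [Pi] obtained (1) for ample bundles that are **semistable** for some polarization.
* Biswas and Pingali [BP] obtained (1) for parabolic ample bundles that are **stable** and come from a minimal **good Kawamata cover**, meaning one branched only over the parabolic divisor. They take the divisor to be smooth. Such covers need not exist, for example for a line in $\mathbb P^2$.
* In dimension $n$, Xiao [Xi] showed that the nonzero Schur classes of degree $n-1$ of an ample bundle contain positive forms. He left open whether these come from metrics.

The underlying problem is to realize a given form as a Chern–Weil form of a given holomorphic bundle; see [Pi]. Pingali and Takhtajan [PT] wrote $dd^c$-exact forms as *differences* of Chern character forms of auxiliary trivial bundles.

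### New results

Parabolic bundles have rational weights along a simple normal crossing divisor $D$. We regard them as bundles on the root orbifold $\mathcal X$ of $(X,D)$, and "metric" means admissible metric (see §2). The case $D=\varnothing$ is allowed, and the theorems below are new already in that case.

**Theorem A.** *Let $E$ be a parabolic bundle of rank $r\ge2$ on a compact complex surface. Then $E$ has a metric satisfying (1) if and only if $\det E$ has a positively curved metric and*
$$0<\int c_2(E)<\int c_1(E)^2 .$$
*In particular, every ample parabolic bundle of rank at least two on a projective surface has a metric satisfying (1).*

For example, the theorem applies to the sum of the Du–Xie bundle and a sufficiently ample line bundle. This sum is unstable for every polarization and has no Griffiths semipositive metric.

The Hermite–Einstein metrics used in [Pi, BP] are replaced by the following result.

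**Theorem B.** *Let $\mathcal X$ be a compact Kähler root orbifold of dimension $n\ge2$, and let $(E,h_0)$ be a Hermitian holomorphic bundle of rank $r\ge n$. Let $\gamma$ be any closed real $(2,2)$-form representing $c_2(E)$. There are metrics $h_j$ with $\det h_j=\det h_0$ and $c_2(h_j)\to\gamma$ in $L^1$. If $r>n$ and $D=\varnothing$, the convergence can be made uniform.*

In large rank we obtain exact equality in all degrees.

**Theorem C.** *For each $n$ there is an integer $r(n)$ with the following property. Let $E$ be a holomorphic bundle of rank at least $r(n)$ on a projective $n$-fold. For $1\le k\le n$, let $\gamma_k$ be any closed real $(k,k)$-form representing $c_k(E)$. Then $E$ has a Hermitian metric with $c_k(h)=\gamma_k$ for all $k$.*

A rank bound is necessary. The values of the $\gamma_k$ at one point are arbitrary, whereas a curvature tensor has $n^2r^2$ real parameters. So the conclusion forces $n^2r^2\ge\binom{2n}{n}-1$.

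**Corollary D.** *Let $E$ be an ample bundle of rank $r$ on a projective manifold $X$ of dimension $n\ge 2$.*

1. *If $r\ge r(n)$ and $X$ is an abelian variety or a Hermitian symmetric space of compact type, some metric has all Schur forms positive.*
2. *If $r\ge r(n)$, some metric has $c_1,c_{n-1},c_n$ positive. If $n=3$ and $r\ge4$, some metric has $c_1,c_2$ positive.*
3. *If $r>n$, some metric has $c_1>0$ and $0<c_2\wedge c_1^{n-2}<c_1^n$.*

Section 7 removes the good-cover hypothesis from the other two positivity theorems of [BP], by standard arguments. I do not settle the positivity of all Schur forms for arbitrary ample bundles in dimension at least three.

**Sources of the methods.** Rapid oscillations, and their combination with an implicit function theorem, come from Nash [Na]. Aliouane, Rifford and Theillière use a two-scale oscillation like that of §3 for scalar curvature; see the account in [Sc]. The conformal Monge–Ampère step in Theorem A is adapted from [Pi].

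## 2. Conventions and tools

Manifolds are connected. For a real function $u$ put
$$dd^c=\tfrac{i}{2\pi}\partial\bar\partial,\qquad \nu(u)=\tfrac{i}{2\pi}\partial u\wedge\bar\partial u .$$
Then
$$dd^c\nu(u)=-(dd^cu)^2. \tag{2}$$
A real $(k,k)$-form is *positive* if it restricts to a positive volume form on every complex $k$-plane. The Schur polynomials are $s_\mu=\det(c_{\mu_j-j+l})$, where $\mu$ is a partition with parts at most $r$ and $|\mu|\le n$.

We use the following fact twice.

**(P)** Near any point, a positive $(1,1)$-form equals $\sum_{j=1}^{n^2}b_j\nu(\varphi_j)$. Here the $b_j$ are smooth and positive, the $\varphi_j$ are real linear functions of the coordinates, and the $\nu(\varphi_j)$ are a basis of the real $(1,1)$-forms.

To see this, choose any basis of the form $\nu(\varphi_j)$. Its sum is positive definite, so after a linear transformation the sum equals the given form at the point. The coefficients stay positive nearby.

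### Parabolic bundles

Write $D=\sum D_j$, and let $N_j$ be the least common denominator of the weights along $D_j$. The root orbifold $\mathcal X$ has charts $z_j=y_j^{N_j}$, where $z_j$ is a local equation of $D_j$. Parabolic bundles correspond to holomorphic bundles on $\mathcal X$ [Bi1, Bo].

A metric is *admissible* if it is smooth, invariant and positive definite in these charts. This is the local condition of [BP, §3]. Smoothness and positivity of forms are also understood in the charts.

Suppose $X$ is projective, and let $Y\to X$ be a Kawamata cover, not necessarily good. It lifts locally to the charts. So $E$ pulls back to a bundle $E_Y$, and metrics and forms pull back to smooth ones. The parabolic bundle $E$ is *ample* when $E_Y$ is ample; see [Bi2].

**Lemma 2.1.** *If $E$ is ample, then $\det E$ and $\mathcal O_{\mathbb P(E)}(1)$ have positively curved orbifold metrics.*

*Proof.* Let $\mathcal L$ be either bundle. Let $Z$ be the variety underlying its base, namely $X$ or $\mathbb P(E_Y)/\mathrm{Gal}(Y/X)$. A power of $\mathcal L$ descends to $Z$. It is ample there, since its pullback by a finite surjection is ample. An embedding $Z\subset\mathbb P^M$ by a further power gives $\mathcal L$ a smooth metric whose curvature $\theta\ge0$ is a positive multiple of the pulled-back Fubini–Study form.

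Cover by finitely many bounded charts $y^{(\alpha)}$ on which the local groups act unitarily. Choose real $\chi_\alpha\in C^\infty(\mathbb P^M)$ whose restrictions to $Z$ have compact support in these charts and no common zero. Both $\nu(\chi_\alpha)$ and $\pm dd^c\chi_\alpha^2$ are bounded by multiples of $\theta$. By Cauchy–Schwarz,
$$dd^c\big(\chi_\alpha^2|y^{(\alpha)}|^2\big)\ge\tfrac12\chi_\alpha^2\,dd^c|y^{(\alpha)}|^2-C\theta .$$
Hence $\theta+\varepsilon\, dd^c\sum\chi_\alpha^2|y^{(\alpha)}|^2>0$ for small $\varepsilon>0$. ∎

### Results used

* **Fulton–Lazarsfeld [FL].** If $E$ is ample on a projective manifold, then $\int_Zs_\mu(E)>0$ for every subvariety $Z$ of dimension $|\mu|$.
* **Hodge theory**, including the $dd^c$-lemma, holds on compact Kähler orbifolds [Ba].
* **Yau's theorem** ([Ya]; for orbifolds [Fa]). On a compact Kähler orbifold $(\mathcal X,\omega)$, every smooth positive volume form of mass $\int\omega^n$ equals $(\omega+dd^c\psi)^n$ for some smooth $\psi$ with $\omega+dd^c\psi>0$.
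* **Nash–Moser [Ha, Part III, Theorem 1.1.3].** A smooth tame map between tame Fréchet spaces is locally surjective if its derivative has a smooth tame family of right inverses.

## 3. Changing $c_2$ by an oscillation

In this section $(E,h)$ has rank $r\ge n\ge2$ over a ball $B\subset\mathbb C^n$. The coordinates are $(z,w_1,\dots,w_{n-1})$, and
$$\nu=\nu(z+\bar z)=\tfrac{i}{2\pi}dz\wedge d\bar z .$$
Call a form *tangential* if it involves only the $dw_j$ and $d\bar w_j$. Write the curvature as
$$F=F_0\,dz\wedge d\bar z+dz\wedge U+U'\wedge d\bar z+\Phi ,$$
with $U,U',\Phi$ tangential. Thus $\Phi$ is the curvature along the slices $z=\text{const}$.

Let $\mathfrak h$ be the real bundle of trace-free self-adjoint endomorphisms. Define a bundle map from $\mathfrak h$ to the real tangential $(1,1)$-forms by
$$L_h(A)=\tfrac{i}{2\pi}\operatorname{tr}(A\Phi).$$
Its source has rank $r^2-1$ and its target has rank $(n-1)^2$.

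**Lemma 3.1.** *Suppose $L_h$ is surjective on $B$, and let $a\in C_c^\infty(B,\mathbb R)$. There are metrics $h_\lambda$, equal to $h$ outside $\operatorname{supp}a$, with $\det h_\lambda=\det h$, such that uniformly as $\lambda\to\infty$*
$$h_\lambda\to h,\qquad \Phi^\lambda\to\Phi,\qquad c_2(h_\lambda)\to c_2(h)+dd^c(a^2\nu).$$

*Proof.* The kernel of $L_h$ is a vector bundle of positive rank over a ball. So it has a section $e$ with $\operatorname{tr}e^2=1$. Put $A=2ae$. Then
$$\operatorname{tr}(A\Phi)=0,\qquad \operatorname{tr}A^2=4a^2. \tag{3}$$
Let $T(x,t)$ be a smooth section of $\mathfrak h$, $2\pi$-periodic in $t$ and independent of $\lambda$, to be chosen later. Set
$$t=\lambda(z+\bar z),\qquad s=\lambda^{-1}A\cos t+\lambda^{-2}T(x,t),\qquad h_\lambda=h(e^s\cdot,\cdot).$$
Then $\det h_\lambda=\det h$ and $F^\lambda=F+\bar\partial(e^{-s}\nabla^{1,0}e^s)$, where $\nabla$ is the Chern connection of $h$.

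*The curvature.* Dots denote $t$-derivatives. The operators $\nabla_z,\nabla_{\bar z}$ act at fixed $t$, and $D',D''$ are the tangential parts of $\nabla^{1,0},\nabla^{0,1}$. The symbol $O(\lambda^{-m})$ means $\lambda^{-m}$ times a smooth function of $(x,t,\lambda^{-1})$, periodic in $t$. Tangential derivatives preserve this order. A total derivative in $z$ or $\bar z$ costs one power of $\lambda$.

We have $e^{-s}\nabla e^s=\nabla s-\frac12[s,\nabla s]+\cdots$. The commutator terms are $O(\lambda^{-2})$, because $A\cos t$ commutes with $A\sin t$. Hence
$$e^{-s}\nabla^{1,0}e^s=\Big(-A\sin t+\lambda^{-1}(\cos t\,\nabla_zA+\dot T)\Big)dz+\lambda^{-1}\cos t\,D'A+O(\lambda^{-2}).$$
Applying $\bar\partial=d\bar z\wedge(\lambda\partial_t+\nabla_{\bar z})+D''$ gives
$$\begin{aligned}
F_0^\lambda&=F_0+\lambda A\cos t+\sin t\,(\nabla_z+\nabla_{\bar z})A-\ddot T+O(\lambda^{-1}),\\
U^\lambda&=U+\sin t\,D''A+O(\lambda^{-1}),\\
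U'^\lambda&=U'+\sin t\,D'A+O(\lambda^{-1}),\\
\Phi^\lambda&=\Phi+\lambda^{-1}\cos t\,D''D'A+O(\lambda^{-2}).
\end{aligned}$$
In particular $\Phi^\lambda\to\Phi$.

*The Chern form.* We have $c_2=\frac12c_1^2+\frac1{8\pi^2}\operatorname{tr}F^2$, the form $c_1$ is unchanged, and
$$\operatorname{tr}F^2=\operatorname{tr}\Phi^2+2\,dz\wedge\operatorname{tr}(U\wedge\Phi)+2\operatorname{tr}(U'\wedge\Phi)\wedge d\bar z+2\,dz\wedge d\bar z\wedge\operatorname{tr}(F_0\Phi+U\wedge U').$$
Differentiate $\operatorname{tr}(A\Phi)=0$ along the slices and use the Bianchi identity there. This gives
$$\operatorname{tr}(D''A\wedge\Phi)=\operatorname{tr}(D'A\wedge\Phi)=0 .$$
So the first three terms of $\operatorname{tr}F^2$ change by $O(\lambda^{-1})$. In the last term, the contribution of order $\lambda$ vanishes by (3). Therefore
$$c_2(h_\lambda)-c_2(h)=-\nu\wedge\big(Q-L_h(\ddot T)\big)+O(\lambda^{-1}), \tag{4}$$
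where
$$Q=\tfrac{i}{2\pi}\Big(\cos^2t\,\operatorname{tr}(A\,D''D'A)+\sin^2t\,\operatorname{tr}(D''A\wedge D'A)+\sin t\;\Xi\Big).$$
Here $\Xi$ is a tangential $(1,1)$-form supported in $\operatorname{supp}a$ and independent of $t$, $\lambda$ and $T$. Since Chern forms and $L_h(\ddot T)$ are real, we may replace $Q$ by $\operatorname{Re}Q$ in (4).

The mean of $Q$ over $t$ is the real form
$$\langle Q\rangle=\tfrac{i}{2\pi}\cdot\tfrac12\,\bar\partial_w\operatorname{tr}(A\,D'A)=\tfrac{i}{2\pi}\cdot\tfrac14\,\bar\partial_w\partial_w\operatorname{tr}A^2=-dd^c_w(a^2).$$

*The choice of $T$.* Apply a smooth right inverse of $L_h$ to $\operatorname{Re}Q-\langle Q\rangle$, and take the mean-zero primitive in $t$ twice. This gives a periodic $T$, supported in $\operatorname{supp}a$, with $L_h(\ddot T)=\operatorname{Re}Q-\langle Q\rangle$. The right side of (4) becomes $\nu\wedge dd_w^c(a^2)+O(\lambda^{-1})$, and $\nu\wedge dd^c_w(a^2)=dd^c(a^2\nu)$. ∎

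To remove the surjectivity hypothesis we use cutoffs. The Leibniz rule gives the following criterion.

**(C)** Suppose $0\le\tau_\delta\le1$, $\tau_\delta\to1$ almost everywhere, and $\|d\tau_\delta\|_{L^2}+\|dd^c\tau_\delta\|_{L^1}\to0$. Then $dd^c(\tau_\delta^2P)\to dd^cP$ in $L^1$ for every smooth compactly supported form $P$.

**Lemma 3.2.** *Let $h$ be any metric, $a\in C_c^\infty(B,\mathbb R)$ and $\varepsilon>0$. There is a metric $h'$, equal to $h$ outside a compact subset of $B$, with $\det h'=\det h$ and*
$$\|c_2(h')-c_2(h)-dd^c(a^2\nu)\|_{L^1}<\varepsilon .$$
*If $r>n$, the same holds in the supremum norm.*

*Proof.* Consider the manifold of 2-jets of metrics with the given determinant. In a holomorphic frame,
$$\Phi_{j\bar k}=-H^{-1}\partial_{w_j}\partial_{\bar w_k}H+\text{terms of lower order}.$$
With the 1-jet fixed, the trace-free part of $\Phi$ is thus a surjective affine function of the second derivatives. So is $L_h$. The jets where $L_h$ has corank $q\ge1$ therefore form a submanifold of codimension
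$$q\big(r^2-1-(n-1)^2+q\big).$$
This number exceeds $2n$, except when $r=n$ and $q=1$, where it equals $2n-1$.

Apply Thom's jet transversality theorem. After an arbitrarily $C^2$-small, compactly supported change of $h$ preserving the determinant, its 2-jet is transverse to these submanifolds near $\operatorname{supp}a$. Let $Z\subset\operatorname{supp}a$ be the set where $L_h$ is now not surjective. If $r>n$, then $Z$ is empty. If $r=n$, then $Z$ is a compact subset of a smooth real curve.

In the second case, choose $\tau_\delta$ vanishing near $Z$ and equal to $1$ at distance at least $\delta$ from $Z$, with $|\nabla^j\tau_\delta|\le C\delta^{-j}$ for $j=1,2$. Then
$$\|d\tau_\delta\|_{L^2}^2+\|dd^c\tau_\delta\|_{L^1}=O(\delta^{2n-3})\to0 .$$
By (C) we may replace $a$ with $\tau_\delta a$. So in both cases we may assume that $L_h$ is surjective on $\operatorname{supp}a$.

Use a partition of unity by squares to write $a^2=\sum a_l^2$ as a finite sum. We take each $a_l$ supported in the interior of a closed ball $K_l\subset B$ on which $L_h$ is surjective. Apply Lemma 3.1 to $a_1,a_2,\dots$ in turn. At each step $h_\lambda\to h$ and $\Phi^\lambda\to\Phi$ uniformly, so surjectivity on all the $K_l$ persists for large $\lambda$. Each of the finitely many errors can be made uniformly as small as we wish. ∎

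## 4. Proofs of Theorems B and A

### Proof of Theorem B

By the $dd^c$-lemma, $\gamma-c_2(h_0)=dd^cP$ for a real $(1,1)$-form $P$. Adding a large multiple of a Kähler form, we may assume $P>0$.

We first cut $P$ off near $D$. Let $\psi_j=\log|\sigma_j|^2$, where $\sigma_j$ defines $D_j$ and the norm is smooth. Fix a smooth $\rho:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put $\tau_\delta=\prod_j\rho(\delta\psi_j)$, so that $\tau_\delta=1$ if $D=\varnothing$.

In a chart, $\psi_j$ is $N_j\log|y_j|^2$ plus a smooth function. So $dd^c\psi_j$ is bounded off $D_j$, and
$$|d\rho(\delta\psi_j)|^2+|dd^c\rho(\delta\psi_j)|\le C\delta+C\delta^2|y_j|^{-2}\,\mathbf 1_{\{\psi_j\ge-2/\delta\}} .$$
The integral of $|y_j|^{-2}$ over the indicated set is $O(1/\delta)$. Hence the right side has integral $O(\delta)$. By the Leibniz rule, $\tau_\delta$ satisfies the hypotheses of (C). Fix $\delta$ so that $dd^c(\tau_\delta^2P)$ is as close to $dd^cP$ in $L^1$ as desired.

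By (P) and a partition of unity by squares, there is a finite decomposition
$$\tau_\delta^2P=\sum_l a_l^2\,\nu(\varphi_l).$$
Here $a_l$ has compact support in a coordinate ball in $X\setminus D$, and $\varphi_l$ is a nonzero real linear function on that ball. After a rotation and dilation of the coordinates, $\varphi_l=z+\bar z$.

Apply Lemma 3.2 to the terms one after another. The determinant is unchanged, and $c_2$ changes by $dd^c(\tau_\delta^2P)$ up to an arbitrarily small error in $L^1$. If $r>n$ and $D=\varnothing$, all errors are uniformly small. ∎

### Proof of Theorem A

The conditions are clearly necessary. Ample bundles satisfy them, by Lemma 2.1 and by [FL] applied to $E_Y$.

Assume the conditions hold. After a conformal change, we have a metric $h_0$ for which $\omega=c_1(h_0)$ is Kähler. Put
$$\kappa=\frac{\int c_2(E)}{\int c_1(E)^2}\in(0,1),\qquad b=\frac{r-1}{2r}\in\Big[\frac14,\frac12\Big).$$
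Apply Theorem B with $\gamma=\kappa\omega^2$. It gives a metric $h$ with
$$c_1(h)=\omega,\qquad c_2(h)=(\kappa+f)\,\omega^2,$$
where $f$ is smooth and $\|f\|_{L^1}$ is as small as we wish.

Let $g_0=4\sqrt{f^2+\delta^2}$, and let $\bar g$ be its mean with respect to $\omega^2$. Taking $\|f\|_{L^1}$ and $\delta>0$ small, we arrange that $\bar g<\min(\kappa,1-\kappa)$. The function $g=g_0-\bar g$ has mean zero, and $1+g>0$. Yau's theorem gives a Kähler form $\omega'=\omega+dd^c\psi$ with
$$\omega'^2=(1+g)\,\omega^2 .$$

Set $h'=e^{-\psi/r}h$. Then $c_1(h')=\omega'>0$. The form $c_2-b\,c_1^2$ is conformally invariant. Since $bg_0\ge|f|$ and $(1-b)g_0\ge|f|$, we obtain
$$\begin{aligned}
c_2(h')&=(\kappa+f+bg)\,\omega^2\ \ge\ (\kappa-\bar g)\,\omega^2>0,\\
c_1(h')^2-c_2(h')&=\big(1-\kappa-f+(1-b)g\big)\,\omega^2\ \ge\ (1-\kappa-\bar g)\,\omega^2>0 .
\end{aligned}$$
This is (1). ∎

## 5. Proof of Theorem C

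Here $X$ is a projective $n$-fold with a Kähler form $\omega$. Let $V_k$ be the space of exact real $(k,k)$-forms, with the $C^\infty$ topology, and let $V=\bigoplus_{k=1}^nV_k$. The proof combines a splitting lemma with a statement about functions.

**Lemma 5.1.** *Let $E$ have rank $r\ge(2n+1)m+n$. There are a metric $h$ and an open cover $W_0,\dots,W_n$ of $X$ with the following property. For any real functions $u_{qj}\in C_c^\infty(W_q)$, where $0\le q\le n$ and $1\le j\le m$, there is a metric $h_u$ such that, for all $k$,*
$$\operatorname{tr}\big(\tfrac i{2\pi}F_{h_u}\big)^k=\operatorname{tr}\big(\tfrac i{2\pi}F_h\big)^k+\sum_{q,j}(dd^cu_{qj})^k .$$

**Proposition 5.2.** *There is an integer $m=m(n)$ with the following property. For every open cover $W_0,\dots,W_n$ of $X$ and every $(\eta_k)\in V$, there are real functions $u_{qj}\in C_c^\infty(W_q)$, $1\le j\le m$, with*
$$\sum_{q,j}(dd^cu_{qj})^k=\eta_k\qquad(1\le k\le n).$$

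These imply Theorem C with $r(n)=(2n+1)m(n)+n$. Indeed, by Newton's identities, prescribing the Chern forms in their classes is equivalent to prescribing the forms $\operatorname{tr}(\frac i{2\pi}F)^k$ in their classes.

### Proof of Lemma 5.1

We first construct a Zariski open cover $U_0,\dots,U_n$, with holomorphic sections $s_{qj}$ of $E$ and $t_{qj}$ of $E^*$ over $U_q$, such that
$$t_{qj}(s_{q'j'})=\delta_{qq'}\delta_{jj'}\quad\text{on }U_q\cap U_{q'}. \tag{5}$$

Before step $q$, suppose the earlier sections lie in subbundles $S_q\subset E$ and $T_q\subset E^*$, each of rank $qm$ and defined on all of $X$. Start with $S_0=T_0=0$. Choose a finite set $\Sigma$ meeting every irreducible component of $X\setminus\bigcup_{q'<q}U_{q'}$.

Consider the annihilators $G=T_q^\perp\subset E$ and $G'=S_q^\perp\subset E^*$. At each point, their pairing has rank at least $r-2qm\ge m+n$. This rank is also the dimension of the image of $G$ in $E/S_q$, and of $G'$ in $E^*/T_q$.

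Take a very ample $\mathcal L$ such that $G\otimes \mathcal L$ and $G'\otimes \mathcal L$ are globally generated, and choose $m$ general sections of each. At a given point, linear dependence modulo $S_q$, or modulo $T_q$, is a condition of codimension at least $n+1$. So it occurs nowhere on $X$. Adjoining the sections gives subbundles $S_{q+1}$ and $T_{q+1}$ of rank $(q+1)m$.

By generality, the $m\times m$ pairing matrix of the new sections is invertible on $\Sigma$. Let $U_q\supset\Sigma$ be a Zariski open set on which it is invertible and $\mathcal L$ is trivial. Trivializing $\mathcal L$ and multiplying by the inverse matrix gives sections satisfying (5). Each step lowers the dimension of the uncovered set, so $U_0,\dots,U_n$ cover $X$.

Choose an open cover by sets $W_q\Subset U_q$. We want a metric $h$ with
$$h(\cdot,s_{qj})=t_{qj}\quad\text{on }W_q. \tag{6}$$
Near a point $x$, take the sections $s_{qj}$ with $x\in U_q$. By (5), we can declare them orthonormal and orthogonal to the common kernel of the corresponding $t_{qj}$. This solves (6) near $x$. Condition (6) is preserved by convex combinations, so a partition of unity gives a global solution.

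Now put
$$h_u=h+\sum(e^{-u_{qj}}-1)\,|t_{qj}|^2 .$$
Near $x$, only the indices with $x\in W_q$ contribute. There $E$ is the holomorphic direct sum of the lines $\mathcal O s_{qj}$ and the common kernel of the $t_{qj}$. This splitting is orthogonal for both metrics, and they agree on the kernel. Finally $|s_{qj}|_h^2=1$ and $|s_{qj}|^2_{h_u}=e^{-u_{qj}}$. The formula follows. ∎

### Proof of Proposition 5.2

Choose a finite open cover $\{B_\alpha\}$ with three properties:

* Each $B_\alpha$ lies in some $W_{q(\alpha)}$.
* Each $B_\alpha$ lies in a chart where (P) holds for $\omega$.
* The cover is a union of $2n+1$ classes, each consisting of pairwise disjoint sets.

For example, take a fine triangulation and the open vertex stars of its barycentric subdivision, classed by the dimension of the corresponding simplex. Fix $\chi_\alpha,\rho_\alpha\in C_c^\infty(B_\alpha)$ with $\sum\chi_\alpha^2=1$ and $\rho_\alpha=1$ near $\operatorname{supp}\chi_\alpha$.

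A *family of size $M$* is a list $\mathbf u$ consisting of $M$ real functions in $C_c^\infty(B_\alpha)$ for each $\alpha$; zero functions are allowed. Put
$$p_k(\mathbf u)=\sum_{u\in\mathbf u}(dd^cu)^k,\qquad p=(p_1,\dots,p_n).$$
Joining two families adds their sizes and their values of $p$.

It suffices to realize every element of $V$ by a family of size $M=M(n)$. Indeed, we can then add together the $j$-th functions of all $B_\alpha$ having the same class and the same $q(\alpha)$. Their supports are disjoint, so $p$ is unchanged, and $m=(2n+1)M$ works.

**Step 1: families of bounded size realize a nonempty open set.**

Let $\Lambda=\bigoplus_{k=0}^{n-1}\Lambda^{k,k}_{\mathbb R}$. For a real $(1,1)$-form $\theta$ put
$$J(\theta)=(1,2\theta,\dots,n\theta^{n-1})\in\Lambda .$$
On $\mathbb C^n$ these vectors span $\Lambda$. Indeed, a linear functional vanishing on all of them vanishes on each power $\theta^k$, by scaling. It then vanishes on all products, by polarization.

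Choose real quadratic polynomials $\phi_1,\dots,\phi_d$, where $d=\dim\Lambda$, such that the $J(dd^c\phi_l)$ are a basis. For a tuple $f=(f_{\alpha l})$ of smooth real functions on $X$, define
$$u_{\alpha l}=\rho_\alpha(\phi_l+f_{\alpha l}),\qquad \mathcal P(f)=p\big((u_{\alpha l})\big)\in V .$$
The derivative is
$$D\mathcal P(f)\,g=dd^c\sum_{\alpha,l}\rho_\alpha\, g_{\alpha l}\,J(dd^cu_{\alpha l}).$$

Hodge theory gives a tame linear map $R:V\to C^\infty(X,\Lambda)$ with $dd^cR=\mathrm{id}$. One may take the real part of a constant multiple of $\bar\partial^*\partial^*\mathcal G^2$, where $\mathcal G$ is the Green operator. Thus $V$ is a tame direct summand of a tame space, so it is tame.

For $f$ small in $C^2$, the $J(dd^cu_{\alpha l})$ are a frame of $\Lambda$ on a fixed neighbourhood of $\operatorname{supp}\chi_\alpha$. Given $\eta\in V$, define functions $g_{\alpha l}$ supported in $\operatorname{supp}\chi_\alpha$ by
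$$\chi_\alpha^2R\eta=\sum_lg_{\alpha l}\,J(dd^cu_{\alpha l}).$$
Then $D\mathcal P(f)g=\eta$. Both $\mathcal P$ and $(f,R\eta)\mapsto g$ are nonlinear differential operators, hence smooth tame maps. By Nash–Moser, the image of $\mathcal P$ contains a nonempty open set $\mathcal U\subset V$.

**Step 2: approximation in one degree.**

*Claim.* Given $\eta\in V_k$, there are families $\mathbf u_\lambda$, of size bounded in terms of $n$, such that $p_l(\mathbf u_\lambda)\to0$ for $l<k$ and $p_k(\mathbf u_\lambda)\to\eta$ in $C^\infty$.

*Case $k=1$.* Write $\eta=dd^cf$ and use the functions $\chi_\alpha^2f$.

*Case $k=2$.* Write $\eta=-dd^cP$. After adding a large multiple of $\omega$ to $P$, property (P) gives
$$\chi_\alpha^2P=\sum_{j=1}^{n^2}a_{\alpha j}^2\,\nu(\varphi_{\alpha j}),\qquad a_{\alpha j}\in C_c^\infty(B_\alpha).$$
For each term $a^2\nu(\varphi)$, use the four functions
$$\pm\frac{a\cos\lambda\varphi}{\sqrt2\,\lambda},\qquad\pm\frac{a\sin\lambda\varphi}{\sqrt2\,\lambda}.$$
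Their sum is zero, and their forms $\nu(\cdot)$ add up to $a^2\nu(\varphi)+\lambda^{-2}\nu(a)$. The claim follows from (2).

*Case $k\ge3$.* Write $\eta=dd^cP$. Each $\chi_\alpha^2P$ is a sum of at most $n^{2k-2}$ terms
$$f\,\nu(\varphi_1)\wedge\dots\wedge\nu(\varphi_{k-1}),$$
with $\varphi_j$ real linear and $f$ real and supported in $\operatorname{supp}\chi_\alpha$. It suffices to treat one such term.

Put $\varphi_k=-(\varphi_1+\dots+\varphi_{k-1})$. For a real constant $c$ to be chosen, set
$$v_j=\rho_\alpha e^{i\lambda\varphi_j}\quad(j<k),\qquad v_k=c\,f\,e^{i\lambda\varphi_k}.$$
Let $\Gamma$ be the group of $k$-tuples $\zeta$ of $(k+1)$-st roots of unity with $\zeta_1\cdots\zeta_k=1$. We use the real functions
$$u_\zeta=\lambda^{-2+2/k}\sum_{j=1}^k(\zeta_jv_j+\bar\zeta_j\bar v_j),\qquad\zeta\in\Gamma .$$

Expand $\sum_\zeta(dd^cu_\zeta)^l$ for $l\le k$. In a monomial, let $e_j$ be the number of factors $dd^cv_j$ minus the number of factors $dd^c\bar v_j$. The monomial survives the sum over $\Gamma$ exactly when all the $e_j$ are congruent modulo $k+1$. Since $\sum|e_j|\le l\le k$, they must then be equal. So either $e=0$, or $l=k$ and $e=\pm(1,\dots,1)$. In both cases the exponentials cancel.

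A surviving monomial has the form
$$dd^c\big(\xi_l\,dd^c\xi_1\wedge\dots\wedge dd^c\xi_{l-1}\big), \tag{7}$$
where each $\xi$ is some $v_j$ or $\bar v_j$. Note that
$$dd^c(ae^{\pm i\lambda\varphi})=e^{\pm i\lambda\varphi}\big(-\lambda^2a\,\nu(\varphi)+\text{terms of degree}\le1\text{ in }\lambda\big).$$
So the bracket in (7) is a polynomial in $\lambda$ of degree at most $2l-2$, with fixed smooth coefficients. It is multiplied by $\lambda^{-2l+2l/k}$. There are three possibilities.

* If $l<k$, the contribution is $O(\lambda^{2l/k-2})$ in every $C^N$ norm, and tends to zero.
* If $l=k$ and $e=0$, then $k\ge4$ and the factors form at least two conjugate pairs. One pair lies among $\xi_1,\dots,\xi_{k-1}$. Since $\nu(\varphi_j)^2=0$, the coefficient of $\lambda^{2k-2}$ vanishes, and the contribution tends to zero.
* If $e=\pm(1,\dots,1)$, take $\xi_k$ to be $v_k$ or $\bar v_k$. These monomials together converge to
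$$2\,k!\,|\Gamma|\,(-1)^{k-1}c\;dd^c\big(f\,\nu(\varphi_1)\wedge\dots\wedge\nu(\varphi_{k-1})\big).$$

Choose $c$ so that the constant in front is $1$. This proves the claim.

**Step 3: conclusion.**

Let $O_k\subset V_k$ be nonempty open sets. Suppose a family $\mathbf u$ satisfies $p_l(\mathbf u)\in O_l$ for $l<k$. Choose $\eta$ with $p_k(\mathbf u)+\eta\in O_k$, and join to $\mathbf u$ the family $\mathbf u_\lambda$ from Step 2. For large $\lambda$, the result satisfies $p_l\in O_l$ for all $l\le k$. By induction, families of some size depending only on $n$ realize a dense subset of $V$.

For any $\eta\in V$, this dense subset meets the open set $\eta-\mathcal U$. Joining the corresponding family to one from Step 1 realizes $\eta$ exactly. ∎

## 6. Proof of Corollary D

**Part 2.** The classes $c_1(E)$ and $c_n(E)$ contain positive forms, by ampleness and [FL]. So does $c_{n-1}(E)$, by Xiao's theorem quoted in §1. Apply Theorem C for the first assertion, and the uniform case of Theorem B for the second.

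**Part 3.** Choose $h_0$ with $\omega=c_1(h_0)$ Kähler, and let $\gamma$ be the harmonic representative of $c_2(E)$. Then $\gamma\wedge\omega^{n-2}=\kappa\omega^n$ for a constant $\kappa$. By [FL], $0<\kappa<1$. Apply the uniform case of Theorem B.

**Part 1.** On these spaces each cohomology class has a unique representative invariant under the compact transitive group. Let $\gamma_k$ be the invariant representatives of the Chern classes, and let $\omega$ be an invariant Kähler form. By Theorem C, it suffices to show that the invariant forms $s_\mu(\gamma)$ are positive. Put $k=|\mu|$.

*Symmetric spaces.* Schubert classes of complementary dimensions form dual bases. So by [FL], for small $\varepsilon>0$ the class $s_\mu(E)-\varepsilon[\omega]^k$ is a nonnegative combination of Schubert classes. Averaging the corresponding integration currents gives a nonnegative invariant form. Hence $s_\mu(\gamma)\ge\varepsilon\omega^k$.

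*Abelian varieties.* We adapt the hard Lefschetz argument of Bloch and Gieseker [BG]. A twist $\langle\delta\rangle$ means adding the class $\delta$ to every Chern root.

Let $\pi:Y\to X$ be the full flag bundle of $E$. Let $Q_j$ be its universal quotient of rank $j$, with Chern roots $x_1,\dots,x_j$. With $\mu'$ the conjugate partition, put
$$e_j=\mu'_j+r-j,\qquad e_{r+1}=0,\qquad Q=\bigoplus_{j=1}^r Q_j^{\oplus(e_j-e_{j+1})} .$$
Let $N$ be the rank of $Q$ and $p=n-k$, so that $\dim Y=N+p$. Since $c_N(Q)=\prod x_j^{e_j}$, the bialternant formula for the push-forward gives
$$\pi_*c_N\big(Q\langle-\varepsilon\pi^*\omega\rangle\big)=s_\mu\big(E\langle-\varepsilon\omega\rangle\big).$$

Fix a Kähler form $\theta$ on $Y$ and let $C_j(t)=c_j(Q\langle t\theta-\varepsilon\pi^*\omega\rangle)$. The bundle $Q$ is a quotient of a sum of copies of $\pi^*E$. So for small $\varepsilon>0$, the class $c_1(\mathcal O(1))-\varepsilon\pi^*\omega$ on $\mathbb P(Q)$ is nef and relatively ample. Adding $t\theta$ gives a Kähler class $\xi$ for every $t>0$.

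Suppose $\beta\in H^{p,0}(Y)$ and $C_N(t)\beta=0$. The projective bundle relation gives
$$\xi\cdot\beta\,\big(\xi^{N-1}-C_1(t)\xi^{N-2}+\cdots\big)=0 .$$
The class multiplied by $\xi$ has degree $\dim\mathbb P(Q)-1$, so it vanishes by hard Lefschetz. Then $\beta=0$ by Leray–Hirsch.

Thus the Hermitian form $\int_YC_N(t)\wedge i^{p^2}\beta\wedge\bar\beta$ on $H^{p,0}(Y)$ is nondegenerate for all $t>0$. It is positive for large $t$, hence for all $t>0$, hence nonnegative at $t=0$. Take $\beta$ to be the pullback of a constant form. It follows that the constant representatives of all the classes $s_\mu(E\langle-\varepsilon\omega\rangle)$ are nonnegative.

Finally, by [Ma, I.3, Example 10],
$$s_\mu(E)=\sum_{\sigma\subset\mu}d_{\mu\sigma}\,s_\sigma\big(E\langle-\varepsilon\omega\rangle\big)\,(\varepsilon\omega)^{k-|\sigma|},$$
with $d_{\mu\sigma}\ge0$ and $d_{\mu\varnothing}>0$. So $s_\mu(\gamma)$ is positive. ∎

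## 7. The other two positivity theorems of Biswas–Pingali

Both statements below are proved in [BP] when a good Kawamata cover exists.

**Proposition 7.1.** *Let $E$ be any ample parabolic bundle on a projective manifold $X$.*

1. *Some metric on $E$ induces a Nakano positive metric on $E\otimes\det E$.*
2. *If $X$ is a curve, $E$ has a Nakano positive metric.*

*Proof.* (1) Berndtsson's theorem [Be, Theorem 1.2] concerns a proper holomorphic submersion $\pi$ with Kähler total space and a positively curved line bundle $\mathcal L$. It says that the $L^2$ metric on $\pi_*(K_\pi\otimes\mathcal L)$ is Nakano positive.

Apply it over each orbifold chart to $\mathcal L=\mathcal O_{\mathbb P(E)}(r+1)$, with the metric from Lemma 2.1. The direct image is $E\otimes\det E$. The $L^2$ metrics are canonical, so they are invariant and glue. Every metric on $E\otimes\det E$ is induced by a metric on $E$.

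(2) Unless $X=\mathbb P^1$ with at most two orbifold points, a good cover exists by the Bundgaard–Nielsen–Fox theorem [Fo], and [BP] applies. In the remaining case $E$ is a direct sum of orbifold line bundles [MT]. Each summand is ample, so Lemma 2.1 applies to it. ∎
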